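\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\core}{\mathit{core}}

\title{Grammar-Based Compressed Indexes with Search Time Linear in the Pattern Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We show that every grammar can be indexed, in space proportional to its
size, so that the search time is linear in the pattern length. Let a text
$T[1..u]$ be generated by a context-free grammar, possibly with run-length
rules, that has $n$ symbols and size $N$. For any constant $\epsilon>0$,
our index takes $O(N\lg u)$ bits and reports the $occ$ occurrences of a
pattern of length $m$ in worst-case time
$O(m+occ\cdot\min(m,\lg n)^\epsilon)$. The best previous time in this
space was $O(m\lg u+occ\lg^\epsilon N)$. With $O(N\lg^{1+\epsilon}N)$
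further bits the time becomes the optimal $O(m+occ)$. Applied to a
suitable grammar, these results also improve the fastest indexes of
$\delta$-optimal size.
\end{abstract}

\section{Introduction and Related Work}

A repetitive text $T[1..u]$ over an alphabet $[1..\sigma]$ can often be
described by a small context-free grammar $\G$ that generates $T$ and
nothing else. We write $n$ for the number of symbols of $\G$, terminals
included, and $N$ for its {\em size}, the total length of its right-hand
sides. A {\em run-length} grammar may also have rules $X\to Y^s$, each of
size 2. A grammar-based self-index is a structure, of size governed by
$N$, that extracts substrings of $T$ and reports the $occ$ positions where
a pattern $P[1..m]$ occurs. We measure space in bits or in words of
$\Theta(\lg u)$ bits.

Claude and Navarro \cite{CN12} gave the first index for arbitrary grammars
whose search time is independent of the grammar height. It takes
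$2N\lg n+N\lg u+\epsilon\,n\lg n+o(N\lg n)$ bits, which is $\Theta(N)$
words, and searches in time
$O((m^2/\epsilon)\lg(\frac{\lg u}{\lg n})+occ\lg n)$. They asked whether
the dependence on $m$ could be made linear. The journal version
\cite{CNP21} states the time $O((m^2+occ)\lg N)$. Christiansen et
al.~\cite[App.~A]{CEKNP20} reached $O(m\lg u+occ\lg^\epsilon N)$ in $O(N)$
words, also for run-length grammars. To our knowledge this is still the
best bound for an arbitrary grammar; see the account of Navarro and Pacheco
\cite{NP25}. All these indexes try each of the $m-1$ ways of cutting $P$ in
two, and pay more than constant time for each.

Time linear in $m$ has been obtained by trying fewer cuts, but not within
$O(N)$ words. Bille et al.~\cite{BEGV18} try one cut out of every $\tau$,
and store $\tau$ shifted copies of each boundary of a Lempel--Ziv parse.
Christiansen et al.~\cite{CEKNP20} build a special, locally consistent
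grammar on which $O(\lg m)$ cuts suffice. Kociumaka, Navarro and Olivares
\cite{KNO24} reduced such a grammar to size $O(D)$, where
$D=\delta\lg\frac{u\lg\sigma}{\delta\lg u}$ and $\delta$ is the maximum
over $k$ of the number of distinct length-$k$ substrings of $T$ divided by
$k$. This size is called $\delta$-optimal. They search in time
$O(m+\lg^\epsilon\delta+occ\lg^\epsilon D)$ with $O(D)$ words, and in time
$O(m+occ)$ with $O(D\lg^\epsilon D)$ words. Recently, Kosolobov
\cite{Kos26} obtained time $O(m+(occ+1)\lg^\epsilon u)$ with an index of
$O(\delta\lg\frac{u}{\delta})$ words that can be built in compressed space.
These space bounds can exceed the size of a given grammar by a logarithmic
factor. For example, $T=(1\,2\cdots k)^k$ has a grammar of size $O(k)$,
whereas $D=\Theta(k\lg k)$.

We show that no special grammar is needed, and answer the question of
Claude and Navarro in the affirmative.

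\begin{theorem}\label{thm:main}
Let $T[1..u]$ be generated by a context-free grammar, possibly with
run-length rules, of $n$ symbols and size $N$. For every constant
$0<\epsilon\le1$ there are data structures that find the $occ$ occurrences
of any pattern $P[1..m]$ in $T$
\begin{itemize}
\item[(a)] in time $O(m+occ\cdot\min(m,\lg n)^\epsilon)$, using $O(N\lg u)$ bits;
\item[(b)] in time $O(m+occ)$, using $O(N\lg u+N\lg^{1+\epsilon}N)$ bits.
\end{itemize}
Both extract any substring of length $\ell$ in time $O(\ell+\lg u)$.
Queries are always correct and their times are worst-case. The structures
can be built in $O(N+u\lg^{O(1)}u)$ expected time.
\end{theorem}

Part (a) removes the factor $\lg u$ from the bound for arbitrary grammars.
On the grammar of Kociumaka et al.\ it gives $O(D)$ words, drops their
additive term $\lg^\epsilon\delta$, and lowers the cost per occurrence for
short patterns. Part (b) contains their second result, and gives optimal
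time in $O(N)$ words whenever $\lg N\le\lg^{1-\Omega(1)}u$. Our gain is in
search time only. The extraction bound is that of Christiansen et al., and
both the constant in the space and the construction time are larger than
those of Claude and Navarro.

The proof has two parts. For long patterns we mark text positions by a
local rule, at a single scale $\tau$, and rewrite the grammar so that its
rules cut the text only at marks. This multiplies the size by a constant
and leaves $O(m/\tau)$ cuts to try. Since the marks may be
$\tau^{O(1)}$ apart, we can afford to try every cut near the ends of the
pattern, and we can make a cut cheap enough that two scales cover all
lengths above $O(\lg^{1/4}u)$. For shorter patterns there are so few
distinct substrings of $T$ that we can spend a few bits on each of them, to
say which cuts succeed and where their results lie.

\section{Basic Concepts}

We use a RAM with words of $\Theta(\lg u)$ bits and assume
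$\sigma=u^{O(1)}$. The pattern is given one symbol per word, and $m\le u$.
We may assume that $u$ exceeds any fixed constant. Tables use perfect
hashing \cite{FKS84}, so they take $O(1)$ words per key and constant time
per lookup.

\subsection{Strings and Signatures}

We write $S(a..b]$ for $S[a+1..b]$ and $S^{rev}$ for $S$ reversed.
{\em Position} $x$ of $S$ is the gap between $S[x]$ and $S[x+1]$. A string
has {\em period} $p$ if its symbols at distance $p$ are equal.

Let $\phi$ be a Karp--Rabin fingerprint of $O(1)$ words, stored with the
powers of its base that let us obtain any of $\phi(S)$, $\phi(S')$,
$\phi(SS')$ from the other two in constant time. In $O(u\lg u)$ expected
time one can choose $\phi$ so that, for every $k$, distinct substrings of
$T$ of length $2^k$ have distinct fingerprints \cite{BGSV14}. The
{\em signature} $\sig(S)$ consists of $|S|$ and the fingerprints of the
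prefix and the suffix of $S$ of length $2^{\lfloor\lg|S|\rfloor}$. Thus
$\sig$ is injective on the substrings of $T$. After $O(m)$ preprocessing,
the signature of any substring of $P$ takes constant time.

\subsection{Sequence Representations}\label{sec:seqs}

The following structures answer queries in constant time. Here $k$ and $U$
are $u^{O(1)}$, and each space bound has an implicit additive $O(\lg u)$.
\begin{itemize}
\item A bitmap of length $k$ supports $rank$ and $select$ in $O(k)$ bits
\cite{RRR02}. By writing differences in unary, a nondecreasing sequence of
$k$ integers in $[0..U]$ can therefore be accessed in $O(k+U)$ bits.
\item A sequence of $k$ fields of variable length $O(\lg u)$ can be
accessed with $O(k\lg\lg u)$ extra bits. We store the address of one field
out of every $\lceil\lg u\rceil$, and relative addresses for the rest.
\item A {\em monotone hash function} on $k$ keys of $O(\lg u)$ bits takes
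$O(k\lg\lg u)$ bits and maps each key to its rank \cite{BBPV09}. On other
inputs its value is arbitrary.
\end{itemize}

\subsection{Search Structures}\label{sec:search}

\begin{itemize}
\item {\em Weak prefix search} \cite{BBPV10}, \cite[Lem.~5]{BEGV18}. A
sorted list of $k$ strings of length at most $L$ can be preprocessed into
$O(k)$ words as follows. After $O(m)$ preprocessing of $P$, with $m\le L$,
a query for a substring $Q$ of $P$ takes $O(\lg L)$ time. If $Q$ is a
prefix of some string, it returns the range of all such strings. Otherwise
its answer is arbitrary. We use signatures as its hash values.
\item {\em Weighted ancestors} \cite{FM96,ALLS07}. Consider a forest of
$k=O(u)$ nodes with weights in $[0..u]$ that never decrease from parent to
child. With $O(k)$ words, the highest ancestor of a node with weight at
least a given value is found in $O(\lg\lg u)$ time.
\item {\em Range reporting.} Given $k$ points in $[1..k]^2$, the $j$ points
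in a rectangle can be listed in time $O(t_0+j\,t)$. For any constant
$\epsilon>0$ one can have $t_0=t=\lg^\epsilon k$ with $O(k\lg k)$ bits
\cite{CLP11}, or $t_0=\lg\lg k$ and $t=1$ with $O(k\lg^{1+\epsilon}k)$ bits
\cite{ABR00}.
\end{itemize}

\section{Preprocessing and Representing the Grammar}

We first remove unused and unary rules, which does not increase $n$ or $N$
and leaves $N\le2u$. We then put $\G$ in {\em normal form}, where every
rule is $X\to YZ$ or $X\to Y^s$ with $s\ge2$. The size remains $O(N)$. Let
$\F(X)$ be the string generated by $X$, and $|X|$ its length. In the parse
tree, a node with rule $X\to Y^s$ has $s$ children.

\subsection{Splits and Primary Occurrences}\label{sec:splits}

We recall the standard way of classifying occurrences
\cite{KU96,CN12,CEKNP20}.

\begin{definition}
The {\em split} of a nonterminal $X\to YZ$ or $X\to Y^s$ is the pair
$(A,B)$ with $A=\F(Y)$ and $AB=\F(X)$. A string $P[1..m]$ {\em matches} it
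at {\em cut} $i$, $1\le i<m$, if $P(0..i]$ is a suffix of $A$ and $P(i..m]$
is a prefix of $B$. An occurrence of $P$ in $\F(X)$ is {\em primary} if it
does not lie within one child of $X$.
\end{definition}

A match at cut $i$ yields a primary occurrence at offset $|A|-i$ of
$\F(X)$. For a run-length rule it also yields those at offsets
$2|A|-i,3|A|-i,\ldots$, as long as they fit in $\F(X)$. Every primary
occurrence arises in this way from exactly one cut, the distance from its
start to the first boundary between children that it crosses. Every
occurrence in $T$ with $m\ge2$ is primary for exactly one node of the parse
tree, the lowest that contains it. So every substring of $T$ of length at
least 2 matches some split. Also, $P$ has at most $occ$ matches and at most
$occ$ primary occurrences, summed over all the nonterminals.

\subsection{Marking the Text}\label{sec:marks}

Fix an integer $\tau\le u$ with $\lg\lg u=O(\tau)$, and let $r=6\tau$. We
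define a set of marked positions in the spirit of partitioning and
synchronizing sets \cite{BGP20,KK19}. To get worst-case guarantees we use
two rounds of Linial's color reduction \cite{Lin92}. Kosolobov \cite{Kos26}
similarly stops deterministic coin tossing after two rounds.

Extend $T$ with zeros on both sides, and call $W_x=T(x..x+3\tau]$ the
{\em window} at $x$. Number the distinct windows, and let the color
$c_0(x)\in[0..C_0)$, with $C_0=4u$, be the number of $W_x$. For $j=0,1$ we
obtain $c_{j+1}$ from $c_j$ as follows. Let $d=\lceil\lg C_j\rceil$ and let
$q$ be a prime in $(2\tau d..4\tau d]$. For a color $c$, let $f_c$ be the
polynomial over $\mathbb{Z}_q$ whose coefficients are the $d$ bits of $c$.
Take the least $a\in\mathbb{Z}_q$ such that
\[
f_{c_j(x)}(a)\ne f_{c_j(y)}(a)\quad\text{for all $y$ with $|y-x|\le\tau$
and $c_j(y)\ne c_j(x)$.}
\]
It exists because each of the at most $2\tau$ positions $y$ excludes fewer
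than $d$ values. Let $c_{j+1}(x)$ be the pair $(a,f_{c_j(x)}(a))$, read as
an integer below $C_{j+1}=q^2$.

Positions at distance at most $\tau$ that differ in $c_j$ also differ in
$c_{j+1}$, since either their first components differ or, by the choice of
$a$, their second ones do. Moreover $C_1=O(\tau^2\lg^2u)$, and so
$C_2=O(\tau^2(\lg\tau+\lg\lg u)^2)=O(\tau^4)$. We set
\[
\Lambda(\tau)=(2C_2+4)\tau,\qquad\text{so that}\quad
\tau^3\le\Lambda(\tau)=O(\tau^5).
\]

\begin{definition}
A position $x\in[1..u-1]$ is {\em marked} if one of the following holds.
\begin{enumerate}
\item $c_2(x)<c_2(y)$ for all $y\ne x$ with $|y-x|\le\tau$.
\item $T(x..x+3\tau]$ has a period $p\le\tau$ with $T[x]\ne T[x+p]$.
\item $T(x-3\tau..x]$ has a period $p\le\tau$ with $T[x+1]\ne T[x+1-p]$.
\end{enumerate}
The marks cut $T$ into {\em phrases}. A phrase is {\em long} if its length
exceeds $\Lambda(\tau)$.
\end{definition}

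{\em Marks are local.} Condition 1 depends only on the windows $W_y$ with
$|y-x|\le3\tau$. Hence all three conditions depend only on the
{\em context} $T(x-r..x+r]$.

{\em Marks are sparse.} Two marks of the first kind are more than $\tau$
apart by definition. Suppose $x<x'\le x+\tau$ are both of the second kind,
with periods $p$ and $p'$. Using in turn the periods of $W_x$, $W_{x'}$ and
$W_x$, we get
\[
T[x']=T[x'+p]=T[x'+p+p']=T[x'+p'],
\]
a contradiction. The third kind is symmetric. So any $\tau$ consecutive
positions contain at most three marks.

{\em Long phrases are periodic.} Let $T(b..b']$ be a long phrase, and
suppose first that none of the windows inside it has a period at most
$\tau$. Then two of these windows at distance at most $\tau$ are different,
as otherwise that distance would be a period. Their positions thus differ
in $c_2$. Start at $x=b+(C_2+1)\tau$ and, while possible, move to a
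position of smaller color $c_2$ at distance at most $\tau$. There are fewer
than $C_2$ moves, so all the positions examined lie in
$[b+\tau..b+(2C_2+1)\tau]$ and their windows are inside the phrase. The
walk ends at a position that satisfies Condition 1. This is impossible,
since a phrase has no mark in its interior.

Therefore some window inside the phrase has a period $p\le\tau$. Extend it
to a maximal substring of $T[1..u]$ with period $p$. Each end of this
substring is an end of $T$ or is marked by Condition 2 or 3. Neither end
can be interior to the phrase, so the whole phrase has period $p$.

\begin{lemma}\label{lem:marks}
Whether a position is marked depends only on its context of length
$2r=12\tau$. Any $O(\tau)$ consecutive positions contain $O(1)$ marks.
Every long phrase has a period at most $\tau$.
\end{lemma}

\subsection{Aligning the Grammar to the Marks}\label{sec:align}

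We now build a grammar $\G_\tau$ whose terminals are phrases and which
generates the sequence of phrases of $T$. The idea is to strip from each
nonterminal the two ends whose parsing depends on its surroundings, as is
done in recompression \cite{Jez15} and in the block restructuring of
Cording et al.~\cite{CGW16}.

For a substring $S$ of $T$, let $H(S)$ be the set of $x\in[r..|S|-r]$ such
that $S(x-r..x+r]$ is the context of a mark. By locality, in every
occurrence of $S$ these are exactly the marks at distance at least $r$ from
both ends. Let $\core(S)$ be the sequence of phrases between consecutive
elements of $H(S)$, which is empty if $|H(S)|\le1$. We abbreviate
$H(\F(X))$ and $\core(\F(X))$ as $H(X)$ and $\core(X)$. Terminals have
empty cores. For a nonterminal there are three cases.

\begin{enumerate}
\item $X\to YZ$. The set $H(X)$ consists of $H(Y)$, of $|Y|+H(Z)$, and of
$O(1)$ positions at distance less than $r$ from $|Y|$. Thus
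$\core(X)=\core(Y)\,\Gamma\,\core(Z)$ for a sequence $\Gamma$ of $O(1)$
phrases.
\item $X\to Y^s$ and $H(Y)\ne\emptyset$. Then $|Y|\ge2r$. The set $H(X)$
consists of $s$ shifted copies of $H(Y)$ and of $O(1)$ positions near each
boundary between copies. The contexts of the latter lie within two
consecutive copies, so they are the same at every boundary. Thus
$\core(X)=(\core(Y)\,\Gamma)^{s-1}\core(Y)$, with $O(1)$ phrases in
$\Gamma$.
\item $X\to Y^s$ and $H(Y)=\emptyset$. Every element of $H(X)$ is at
distance less than $r$ from a multiple of $|Y|$, so any $|Y|$ consecutive
positions contain $O(1)$ elements. Also, for $x$ and $x+|Y|$ in
$[r..|X|-r]$, one is in $H(X)$ if and only if the other is. Thus
$\core(X)=\Gamma^k\Gamma'$ for some $k\ge0$ and sequences $\Gamma,\Gamma'$
of $O(1)$ phrases.
\end{enumerate}

In each case, rules of total size $O(1)$ define $\core(X)$. The phrase
sequence of $T$ is $\core(T)$ with $O(1)$ phrases added at its ends. After
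removing empty cores and normalizing, we have a grammar $\G_\tau$ of size
$O(N)$. We regard each of its symbols as generating a substring of $T$, and
all lengths and offsets count symbols of $T$. Every boundary between
children in its parse tree is a mark.

The definitions of Section~\ref{sec:splits} apply to the nonterminals of
$\G_\tau$. A pattern with $m>\Lambda(\tau)$ may also lie inside a phrase
$Q$, which must then be long. We call such an occurrence primary for $Q$.
We give each long phrase the split $(Q(0..p],Q(p..|Q|])$, where $p\le\tau$
is a period of $Q$, and treat it like a run-length rule: a match at cut $i$
yields the offsets $p-i,2p-i,\ldots$ that fit in $Q$. Each occurrence in
$Q$ arises from exactly one cut, namely the $i\in[1..p]$ for which its
offset plus $i$ is a multiple of $p$.

To recognize marks in a pattern, we store a table with the signatures of
the contexts of the marks in $[r..u-r]$. There are only $O(N)$ distinct
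ones. Indeed, fix one occurrence in $T$ of each nonterminal of $\G$. Each
context matches some split of $\G$, so it occurs across the split position
of one of those fixed occurrences. The center of that occurrence is a mark
at distance less than $r$ from the split position, and there are $O(1)$
such marks per nonterminal.

Given $P$ with $m>\Lambda(\tau)$, we form in $O(m)$ time the set $K$ of the
cuts $i$ such that
\[
i<r,\qquad\text{or}\quad i>m-r,\qquad\text{or}\quad
\sig(P(i-r..i+r])\text{ is in the table.}
\]
If $P$ matches the split of a long phrase at cut $i$, then $i\le\tau<r$. If
it matches the split of a nonterminal of $\G_\tau$, then it occurs in $T$
with cut $i$ on a mark. In both cases $i\in K$. If $P$ occurs in $T$, the
table lookups have no false positives, so Lemma~\ref{lem:marks} gives
$|K|=O(\tau+m/\tau)$. This is $O(m/\tau)$ because $m>\tau^3$. When $K$
exceeds this bound we conclude that $P$ does not occur.

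\begin{lemma}\label{lem:cuts}
There are a grammar $\G_\tau$ for $T$, of size $O(N)$ and with $O(N)$
splits, and a table of $O(N)$ words, with the following property. Given $P$
with $m>\Lambda(\tau)$, in $O(m)$ time we either find that $P$ does not
occur in $T$, or obtain $O(m/\tau)$ cuts that include every cut at which
$P$ matches a split of $\G_\tau$.
\end{lemma}

\section{Extracting Text}\label{sec:extract}

All extraction is done on the original grammar $\G$. We use two results of
Christiansen et al.~\cite[Lem.~6.6 and App.~A]{CEKNP20}, the first of which
extends one of Gasieniec et al.~\cite{GKPS05}. Within $O(N)$ words, a
run-length grammar allows extracting a prefix or suffix of length $\ell$ of
any $\F(X)$ in time $O(\ell)$, and any substring of $T$ of length $\ell$ in
time $O(\ell+\lg u)$.

For patterns of polylogarithmic length we cannot pay $O(\lg u)$ per cut. We
need faster access to selected substrings of length at most $L$, for a
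parameter $2\le L\le u$. Such substrings are known as bookmarks
\cite{GGKNP12,CGW16}. We obtain them by truncating the heavy path rule of
Bille et al.~\cite{BLRSSW15}.

\subsection{Descending Near the End of a Rule}

Given $X$ and a nonempty interval $I=(a..b]$ of $\F(X)$ with $b\le L$, we
want the lowest node of the parse tree of $X$ that contains $I$, the offset
of that node, and the fingerprint of the part of $\F(X)$ that precedes it.

The {\em preferred} child of $X\to YZ$ is $Y$ if $|Y|\ge\min(|Z|,L)$, and
$Z$ otherwise. The preferred child of $X\to Y^s$ is the first copy of $Y$
if $|Y|\ge L$; otherwise there is none. Following preferred children from
$X$ gives a path. Let $\lambda(X)$ and $\rho(X)$ be the lengths of the
parts of $\F(X)$ to the left and to the right of its last node. We store
both, with $\phi(\F(X))$ and the fingerprint of the left part.

A node $X'$ on this path starts at offset $\lambda(X)-\lambda(X')$, and it
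contains $I$ exactly when
\[
\lambda(X')\ge\lambda(X)-a\qquad\text{and}\qquad
\rho(X')\ge\rho(X)-(|X|-b).
\]
Consider the forest on the symbols in which the parent of a symbol is its
preferred child. Two weighted ancestor queries on it give the last such
$X'$ in $O(\lg\lg u)$ time. The fingerprint of the text skipped follows
from those of the left parts of $X$ and $X'$. If no child of $X'$ contains
$I$, we are done. Otherwise we enter the child $C$ that does, which is not
preferred, and repeat. Descending only removes text from the left of $I$,
so $I$ always stays within the first $L$ symbols of the current node.

We claim that $|C|<L$ and $|C|\le|X'|/2$. If $X'\to YZ$ and $C$ is the left
child, then $|Y|<\min(|Z|,L)$. If $C$ is the right child, then $|Y|<L$
because $I$ lies to the right of $Y$, and $|Z|\le|Y|$ because $Y$ is
preferred. If $X'\to Y^s$, then $|Y|<L$, since otherwise the preferred
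child would contain $I$. This proves the claim, so there are $O(\lg L)$
rounds. In the run-length case we skip fewer than $L$ copies of $Y$, whose
fingerprint takes $O(\lg L)$ time by doubling. The total time is $O(t_L)$,
where
\[
t_L=\lg L\,(\lg L+\lg\lg u).
\]

Taking intervals of length one, we get the fingerprint of any prefix of
$\F(X)$ of length at most $L$, and hence that of any $I$. To extract $I$,
we find the lowest node containing it. Unless that node is a terminal, $I$
is a suffix of one expansion followed by a prefix of another, and we
extract both in $O(|I|)$ time. Here we use that, for $X'\to Y^s$, the
string $\F(Y)^{s-1}$ is a prefix of $\F(X')$. A mirrored structure handles
the last $L$ symbols of each expansion.

\subsection{Accessing Selected Substrings}

A substring $W$ of $T$ with $2\le|W|\le L$ matches a split of $\G$, so it
is a suffix of one expansion followed by a prefix of another. The two
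symbols and the two lengths form a {\em handle} for $W$. A single symbol is
its own handle. Any substring of $W$ consists of at most two intervals of
the kinds just treated, which gives the result of this section.

\begin{lemma}\label{lem:handle}
For any $2\le L\le u$ there is a structure of $O(N)$ words in which every
substring $W$ of $T$ of length at most $L$ has a handle of $O(1)$ words.
From the handle we can compute the signature of any substring of $W$ in
time $O(t_L)$, and extract any substring of $W$ of length $\ell$ in time
$O(t_L+\ell)$.
\end{lemma}

\section{Locating Patterns}

We first find the matches of $P$ with the splits of a grammar. They give
the primary occurrences in constant time each, and these are then tracked
to their positions in $T$. Let
\[
\tau_1=\lceil\lg^{1/20}u\rceil,\qquad\tau_2=\lceil\lg u\rceil^2,\qquad
M=\Lambda(\tau_1)=O(\lg^{1/4}u).
\]
A pattern is {\em long} if $m>M$, and {\em short} otherwise.

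Given a set of splits $(A,B)$, the {\em left rank} of a split is its rank
in the lexicographic order of the strings $A^{rev}$, and its {\em right
rank} is its rank in the order of the strings $B$. Ties are broken
arbitrarily. The splits that $P$ matches at cut $i$ are those with left
rank in some range $[a_1..a_2]$ and right rank in some range $[b_1..b_2]$.

\subsection{Finding Primary Occurrences of Long Patterns}

Fix $\tau$ and $L$, and consider patterns with $\Lambda(\tau)<m\le L$. For
each split $(A,B)$ of $\G_\tau$ we keep handles for the last $\min(|A|,L)$
symbols of $A$ and the first $\min(|B|,L)$ symbols of $B$. This truncation
does not change the matches, and we compute the ranks on the truncated
strings. We build weak prefix search structures for both orders, and a
range reporting structure with one point (left rank, right rank) per split.

We obtain the set $K$ of cuts from Lemma~\ref{lem:cuts}. For each $i\in K$
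we run a weak prefix search for $P(i..m]$ and take the first string of the
range returned. We discard $i$ unless that string has a prefix of length
$m-i$ with signature $\sig(P(i..m])$. If $P(i..m]$ is a prefix of some
string, then $i$ survives with the correct range.

As in earlier work \cite{GGKNP14,BEGV18}, one extraction rules out false
positives. For the smallest surviving $i$ we extract that prefix and
compare it with $P(i..m]$. If they differ, then $P(i..m]$ has the signature
of a different substring of $T$. It is therefore not a substring of $T$,
and $P$ does not occur. If they agree, then the suffixes $P(i'..m]$ with
$i'\ge i$ are all substrings of $T$. Their signature tests were then exact,
and all the surviving ranges are correct. We treat the prefixes $P(0..i]$
symmetrically. One range query per remaining cut now lists exactly the
matches of $P$. By Lemmas~\ref{lem:cuts} and~\ref{lem:handle}, the total
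time is
\[
O\bigl(m+(m/\tau)(t_L+t_0)+occ\cdot t\bigr).
\]

We build two instances. The first has $\tau=\tau_1$ and
$L=\min(u,\Lambda(\tau_2))=O(\lg^{10}u)$, so $t_L=O((\lg\lg u)^2)$. The
second has $\tau=\tau_2$ and $L=u$, so $t_L=O(\lg^2u)$. Together they cover
every $m>M$, and $t_L=O(\tau)$ in both. With the smaller range reporting
structure we take $t_0=t=\lg^{\epsilon/20}N$. Then $t_0=O(\tau_1)$ and,
since $m>\tau_1$, also $t=O(\min(m,\lg N)^\epsilon)$. With the larger one,
$t_0=O(\lg\lg N)=O(\tau_1)$ and $t=1$.

\begin{lemma}\label{lem:long}
The matches of a long pattern with the splits of $\G_{\tau_1}$ or
$\G_{\tau_2}$, according to its length, can be found in time
$O(m+occ\cdot\min(m,\lg N)^\epsilon)$ using $O(N\lg u)$ bits, or in time
$O(m+occ)$ using $O(N\lg u+N\lg^{1+\epsilon}N)$ bits.
\end{lemma}

\subsection{Finding Primary Occurrences of Short Patterns}

Let $2\le m\le M$. Here even one range query may be too expensive. We work
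with the $g=O(N)$ splits of $\G$ itself, and keep an array that maps right
ranks to splits.

For $0\le i\le M$, an {\em $i$-group} is a maximal set of splits whose
strings $A$, padded with zeros on the left, have the same last $i$ symbols.
Its left ranks form an interval, with which we identify it. The $i$-groups
refine the $j$-groups for $j<i$. Let $R_i[1..g]$ list, within the interval
of each $i$-group, the right ranks of its splits in increasing order. Thus
$R_0[x]=x$. If $P$ has a match at cut $i$, then $[a_1..a_2]$ is an
$i$-group and the matches form a contiguous part of $R_i[a_1..a_2]$. We
must access $R_i$ without storing it, and find where that part begins.

\paragraph{Accessing the lists.}
We use the skip pointers of ball inheritance \cite{CLP11}, with the
encoding used in compressed suffix arrays \cite{Eli74,GV05}. Each level
$i\ge1$ has a target level $j(i)<i$, and we store a map from each index $x$
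of $R_i$ to the index $x'$ of the same value in $R_{j(i)}$. Following these
maps down to level 0 gives $R_i[x]$.

A bitmap per level marks the starts of the groups. It gives the $i$-group
$I$ and the $j(i)$-group $J\supseteq I$ that contain $x$. Let
$\Delta=\lceil\lg(|J|/|I|)\rceil$ and $y=x'-\min J$, so $0\le y<|J|$. We
store the $\Delta$ low bits of $y$ in a variable-length field. The value
$\min I+\lfloor y/2^\Delta\rfloor$ lies in $I$, and $y$ increases with $x$
within $I$. So this value is nondecreasing in $x$ over the whole level, and
we store it as a nondecreasing sequence. By Section~\ref{sec:seqs}, $x'$ is
obtained in constant time. We concatenate the data of all the levels. The
space is $O(gM\lg\lg u+\lg u)=O(N\lg u)$ bits, plus the sum of
$\lg(|J|/|I|)$ over all levels and indexes.

To bound this sum, fix a split and let $s_k$ be the size of its $k$-group.
At level $i$ it contributes $\sum_{k\in(j(i)..i]}\lg(s_{k-1}/s_k)$. The
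terms are nonnegative and $\sum_{k=1}^M\lg(s_{k-1}/s_k)\le\lg g$. Hence, if
each $k$ lies in at most $\kappa$ of the intervals $(j(i)..i]$, the whole
sum is at most $\kappa g\lg g$. Let $e=\lceil1/\epsilon\rceil$. We use one
of two choices of targets.

\begin{enumerate}
\item Write $i=2^k+i'$ with $0\le i'<2^k$. If $i'=0$, let
$j(i)=\lfloor i/2\rfloor$. Otherwise write $i'$ with $e$ digits in base
$2^{\lceil k/e\rceil}$, and obtain $j(i)$ by decrementing its lowest
nonzero digit. Level 0 is reached in at most
$e2^{\lceil k/e\rceil}+k+1=O(i^\epsilon)$ steps. The intervals with $i'=0$
are pairwise disjoint, and so are those that decrement the same digit
position. Thus $\kappa\le e+1$, and the space is $O(N\lg u)$ bits.
\item Write $i$ with $e$ digits in base $\beta=\lceil(M+1)^{1/e}\rceil$,
and obtain $j(i)$ by setting its lowest nonzero digit to zero. Level 0 is
reached in at most $e$ steps. Each digit position covers any $k$ fewer than
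$\beta$ times, so $\kappa\le e\beta=O(\lg^\eta u)$ for $\eta=\epsilon/4$.
If $\lg N\le\lg^{1-\eta}u$, then $\lg N\lg^\eta u\le\lg u$. Otherwise
$\lg N\lg^\eta u\le\lg^{1/(1-\eta)}N\le\lg^{1+\epsilon}N$. So the space is
$O(N\lg u+N\lg^{1+\epsilon}N)$ bits.
\end{enumerate}

\paragraph{Finding where the matches begin.}
Call a cut of $P$ {\em productive} if it has a match. As in constant-time
weak prefix search \cite{BBPV10}, we map strings to trie edges using short
hints. Consider the compact trie of the strings $B$, which has $O(g)$
edges. The {\em name} of an edge is the string spelled from the root
through its first symbol. A table maps the signature of each name to the
range of right ranks below the edge. If $i$ is productive, then $P(i..m]$
ends on some edge, and the name of that edge is a prefix of $P(i..m]$. So
the length of the name is enough to obtain $[b_1..b_2]$ in constant time. A
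symmetric table gives $[a_1..a_2]$.

Every substring of $T$ of length $2$ to $M$ matches a split, so there are
$O(gM^2)$ distinct ones. For each such substring $S$ and each cut $i$ of
$S$, we store whether $i$ is productive and, if so, the lengths of the two
names. These hints take $O(\lg M)$ bits each. They are addressed by a
monotone hash function on the keys $(\sig(S),i)$, and the keys are not
stored. The space is $O(gM^3\lg\lg u+\lg u)=O(N\lg u)$ bits.

The matches at a productive cut $i$ begin at the first index
$x\in[a_1..a_2]$ with $R_i[x]\ge b_1$. This index depends only on the
triple $(i,a_1,b_1)$, and productive cuts give rise to $O(gM^2)$ triples.
The value $ig+x$ is nondecreasing in the lexicographic order of the
triples. A monotone hash function on the triples and a nondecreasing
sequence therefore give $x$ in constant time, within
$O(gM^2\lg\lg u+\lg u)$ bits.

\paragraph{Searching.}
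We read the hints for the $m-1$ cuts of $P$ in $O(m)$ time. They are
correct if $P$ occurs in $T$, and arbitrary otherwise. For the first cut
$i$ declared productive we compute $x$ and access $R_i[x]$. We extract the
last $i$ symbols of $A$ and the first $m-i$ symbols of $B$ for that split,
and compare them with $P$. All this takes $O(m)$ time. If $P$ occurs, every
step succeeds. So if no cut is declared productive, or a lookup fails, or a
value is out of range, or the comparison fails, we report that $P$ does not
occur.

Otherwise we have seen an occurrence of $P$, and so all its hints are
correct. For each productive cut $i$ we compute $x$ and read
$R_i[x],R_i[x+1],\ldots$ until the index exceeds $a_2$ or the value exceeds
$b_2$. A productive cut has at least one match, so this makes at most two
accesses per match.

\begin{lemma}\label{lem:short}
The matches of a pattern of length $2\le m\le M$ with the splits of $\G$
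can be found in time $O(m+occ\cdot m^\epsilon)$ using $O(N\lg u)$ bits, or
in time $O(m+occ)$ using $O(N\lg u+N\lg^{1+\epsilon}N)$ bits.
\end{lemma}

\subsection{Tracking Occurrences Through the Grammar}

A primary occurrence at offset $o$ of a symbol $X$ must be reported once
for each parse tree node labeled $X$. We do this as in previous work
\cite{CN12,CEKNP20}, separately for $\G$, $\G_{\tau_1}$ and $\G_{\tau_2}$.
If $m=1$, we look up the terminal $P[1]$ of $\G$ in a table and start from
it with $o=0$.

A {\em use} of $X$ is a nonterminal together with an offset at which $X$ is
its child. Each symbol stores its uses, and the $s$ uses due to a
run-length rule are stored as one arithmetic progression. The nodes labeled
$X$ correspond one-to-one to the chains of uses that lead from $X$ to the
start symbol. We enumerate these chains recursively, adding their offsets
to $o$. A symbol with exactly one use stores a shortcut, with the
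accumulated offset, to the first symbol on its chain that has several uses
or is the start symbol. After taking shortcuts, every internal node of the
recursion has at least two children and every leaf reports a position. The
cost is thus constant per occurrence, and the space is $O(N)$ words. Since
each occurrence in $T$ is primary for exactly one node, it is reported
exactly once.

\subsection{Adding Up the Costs}

Lemmas~\ref{lem:long} and~\ref{lem:short}, with the tracking just
described, give the search bounds of Theorem~\ref{thm:main}(b). They also
give part (a) with $\lg N$ in place of $\lg n$. Indeed, if
$\lg N>\lg^{1/2}u$, then short patterns have $m=O(\lg N)$, and so
$m^\epsilon=O(\min(m,\lg N)^\epsilon)$. Otherwise part (b) with
$\epsilon=1$ already fits in $O(N\lg u)$ bits.

To replace $\lg N$ by $\lg n$, go back to the grammar before it was put in
normal form. If $\lg n\ge\lg^{1/2}N$, it suffices to halve $\epsilon$.
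Otherwise let $k=\lfloor\lg N/(2\lg n)\rfloor=\Omega(\lg^{1/2}N)$. Cut each
ordinary right-hand side into chunks of $k$ symbols, the last possibly
shorter, and replace each chunk by a nonterminal. There are at most
$2n^k\le2\sqrt N$ distinct prefixes of chunks, and each is defined by a
rule of size at most 2. The new grammar has size
$O(N/k+n+\sqrt N)=O(N/\lg^{1/2}N)$. Part (b) for it, with $\epsilon=1/2$,
takes $O(N\lg u)$ bits and searches in time $O(m+occ)$.

For the construction we decompress $T$, fix an occurrence of each
nonterminal, and build suffix arrays with longest common prefix queries for
$T$ and $T^{rev}$. Since $\tau_1$ and $\tau_2$ are polylogarithmic, direct
evaluation of the colors and marks takes $\lg^{O(1)}u$ time per position.
The phrases needed for each rule in Section~\ref{sec:align} are found by
binary search among the marks of its fixed occurrence. Handles are found by
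the descent of Section~\ref{sec:extract} with $L=u$. The ranks and tries
come from sorting $O(N)$ substrings of $T$, and the keys for short patterns
are enumerated from the splits in $N\lg^{O(1)}u$ time. The cited structures
are built in polylogarithmic expected time per element. The total is
$O(N+u\lg^{O(1)}u)$. Adding the extraction structure cited in
Section~\ref{sec:extract} completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}

Any grammar, with or without run-length rules, can be indexed in space
proportional to its size with a search time of $O(m)$ plus a cost per
occurrence. Local consistency is needed only at two scales, and each can be
imposed on the given grammar for a constant factor in size.

The remaining cost per occurrence is tied to range reporting, by a
reduction in the style of Chien et al.~\cite{CHSTV15}. Take $k=2^d$ points
$(x,y)$ with $d$-bit coordinates, and let $T$ be the concatenation of the
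strings $x^{rev}\#y\$$. With one nonterminal per binary string of length at
most $d$, this text has a grammar of size $O(k)$. A rectangle is a disjoint
union of $O(d^2)$ products of dyadic intervals. The points whose
coordinates start with $\alpha$ and $\alpha'$ correspond to the occurrences
of $\alpha^{rev}\#\alpha'$. So an index of $O(N)$ words with search time
$O(m+occ\cdot t)$ would report the $j$ points of a rectangle in linear
space and time $O(\lg^3k+j\,t)$. We know of no such structure with
$t=\lg^{o(1)}k$.

Three questions remain. Can the term $O(m)$ be reduced to
$O(m/\log_\sigma u)$ when the pattern is packed into words, as Kosolobov
\cite{Kos26} conjectures for $\delta$-optimal space? Can the aligned
grammar speed up counting, which takes time $O(m\lg^{2+\epsilon}u)$ on
run-length grammars \cite{NP25}? And can linear dependence on $m$ be
obtained with the small space constants of Claude and Navarro \cite{CN12}?

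\end{document}
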